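\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\title[Untwisted realizations of dynamical quantum groups]
{Vertex-IRF transformations, Belavin-Drinfeld twists and untwisted
realizations of dynamical quantum groups}
\author{Claude}
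\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Stokman realized the $\mathrm{SL}(2;\C)$ dynamical quantum group over an
ordinary Hopf algebra, with untwisted multiplication. For every simple
algebraic group and every $q$ which is not a root of unity we determine all
Hopf algebras over which the exchange dynamical quantum group has such a
realization. In type $A$ they are the Cremmer-Gervais quantum groups, and in
the other types there are none. No quasi-classical limit is assumed. The proof
combines a converse of Stokman's theorem with a classification, by
Belavin-Drinfeld data, of all twists of the quantized enveloping algebra at a
numerical value of $q$.
\end{abstract}

\maketitle

\section{Introduction}

In 2003 Stokman \cite{S} explained why Koornwinder's \cite{Koo} harmonic
analysis with respect to twisted primitive elements agrees with Koelink's and
Rosengren's \cite{KR} harmonic analysis on the $\mathrm{SL}(2;\C)$ dynamical
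quantum group. His main theorem \cite[\S 3.5]{S} concerns a dynamical twist
which is obtained from the trivial twist by a {\it vertex-IRF transformation}.
It realizes the associated dynamical quantum group over the ordinary quantum
group, with untwisted multiplication and a new bigrading. For
$\mathrm{SL}(2;\C)$ the transformation is due to Babelon \cite{B}. In this
paper we ask, for an arbitrary simple group, over which Hopf algebras the
exchange dynamical quantum group of Etingof and Varchenko \cite{EV} has such an
{\it untwisted realization}. We give the complete answer when $q$ is not a root
of unity.

In 1990 Cremmer and Gervais \cite{CG} found a vertex-IRF transformation for the
vector representation of $\mathfrak{sl}(n)$. Buffenoir, Roche and Terras
\cite{BRT} constructed its universal form for $0<|q|<1$; for the rational case
see \cite{EH}, \cite{Ka}. In the other direction, Balog, D\c{a}browski and
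Feh\'er \cite{BDF} proved that the standard {\it classical} dynamical
$r$-matrix can be gauged to a constant one only in type $A$, and that the
result is then the Cremmer-Gervais $r$-matrix. Their obstruction applies to
structures having a quasi-classical limit. It does not apply to an arbitrary
Hopf algebra at a fixed complex number $q$.

After fixing conventions in \S 2, we show in \S 3 that the untwisted
realizations of a dynamical quantum group correspond exactly to vertex-IRF
transformations starting from an arbitrary {\it constant} twist
(Theorem \ref{real}). This extends Stokman's construction and supplies its
converse.

We are thus led to classify the constant twists or, equivalently, the fiber
functors of classical dimension on the representation category of $U_q(\g)$.
Etingof, Schedler and Schiffmann \cite{ESS} attached twists over $\C[[\hbar]]$
to the triples of Belavin and Drinfeld \cite{BD}, and in the formal setting
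there are no others, see the introduction of \cite{N}. For numerical $q$ the
closest results known to us are Ohn's \cite{O} classification of quantum
$\mathrm{SL}(3)$'s, and Neshveyev's and Yamashita's \cite{NY} theorem that
{\it unitary} twists come from the maximal torus. For small quantum groups the
analogous question is raised in \cite{N}. In \S 4 we prove, for every simple
$\g$ and every $q$ which is not a root of unity, that the gauge classes of
constant twists are in bijection with Belavin-Drinfeld data
(Theorem \ref{BD}). This is the main step of the paper.

In \S 5 we deduce that the exchange dynamical quantum group has an untwisted
realization over a Hopf algebra $\cH$ if and only if $\g$ is of type $A$ and
$\cH$ is a Cremmer-Gervais quantum group (Theorem \ref{main}). In particular,
the standard quantum group serves only in rank one. We also describe the
bigrading by commuting higher rank analogues of the twisted primitive elements.
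We do not treat roots of unity, and we do not list the other dynamical twists
which satisfy the criterion of \S 3.

\section{Dynamical twists and vertex-IRF transformations}

Our references for quantized enveloping algebras are \cite{J} and \cite{L}.

Let $\g$ be a complex simple Lie algebra of rank $r$ with roots $\Phi$, simple
roots $\Gamma=\{\alpha_1,\ldots,\alpha_r\}$, Weyl group $\cW$ and half sum of
positive roots $\rho$. Short roots have squared length $2$, and we often write
$i$ for $\alpha_i$. We fix a lattice $X$ between the root lattice $Q$ and the
weight lattice $P$, with set of dominant weights $X_+$, and we put
$T=\mathrm{Hom}(X,\C^*)$. The value of $t\in T$ at $\nu$ is $t^\nu$. Throughout,
$q=e^\hbar\in\C^*$ is not a root of unity and $q^s=e^{s\hbar}$.

A {\it module} is a finite dimensional $U_q(\g)$-module
$V=\bigoplus_{\nu\in X}V[\nu]$ of type $1$. Let $\cU^{(n)}$ be the algebra of
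natural endomorphisms of $(V_1,\ldots,V_n)\mapsto V_1\ot\cdots\ot V_n$. The
algebra $\cU=\cU^{(1)}$ is the linear dual of the Hopf algebra $\cA$ of matrix
coefficients of modules. It contains all functions on $X$, in particular $T$,
the weight projections $\pi_\nu$, and the elements $K_i=q^{(\alpha_i,\cdot)}$
and $q^{2\rho}=q^{(2\rho,\cdot)}$. We normalize the Chevalley generators by
\[
\Delta(e_i)=e_i\ot K_i+1\ot e_i,\quad
\Delta(f_i)=f_i\ot 1+K_i^{-1}\ot f_i,\quad
[e_i,f_j]=\delta_{ij}(K_i-K_i^{-1}).
\]
The $e_i$, the $f_i$ and the $K_i^{\pm1}$ generate algebras $U^+$, $U^-$ and
$U^0$. The universal $R$-matrix is $R=q^{(\cdot,\cdot)}R_0$, where
$R_0=1+\sum_ie_i\ot f_i+\cdots$ is a series with terms in
$U^+_\beta\ot U^-_{-\beta}$. The central element $\theta$ acts by
$q^{(\kappa,\kappa+2\rho)}$ in highest weight $\kappa$, and
$R_{21}R=\Delta(\theta)(\theta\ot\theta)^{-1}$.

For $\kappa\in X_+$ let $V_\kappa$ be the simple module with highest weight
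vector $\xi_\kappa$ of weight $\kappa$, and $V_{-\kappa}$ the simple module
with lowest weight vector $\eta_\kappa$ of weight $-\kappa$. We use two
standard facts, cf. \cite[Ch.~23]{L}.
\begin{itemize}
\item[(F1)] The vector $\xi_\kappa\ot\eta_{\kappa'}$ generates
$V_\kappa\ot V_{-\kappa'}$. If $\kappa-\kappa'=\nu$ and $\kappa$ is
sufficiently dominant, then each $v\in V[\nu]$ is the image of
$\xi_\kappa\ot\eta_{\kappa'}$ under a morphism. The same holds for
$\eta_{\kappa'}\ot\xi_\kappa$.
\item[(F2)] For $\kappa$ sufficiently dominant, $u\mapsto u\eta_\kappa$ is
injective on $U^+_\beta$ and $u\mapsto u\xi_\kappa$ is injective on
$U^-_{-\beta}$.
\end{itemize}
By (F2), identities between series with first leg in $U^+$ and last leg in
$U^-$ can be read componentwise.

For a function $u:X\to\cU^{(n)}$ we write
$u(\lambda+h^{(j)})=\sum_\nu u(\lambda+\nu)(\pi_\nu)_j$. We abbreviate
$J_{12,3}=(\Delta\ot1)(J)$, and so on.

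\begin{defi}
A dynamical twist is a function $\cJ(\lambda)$ on $X$ whose values are
invertible elements of $\cU^{(2)}$ of weight zero, with
$(\epsilon\ot1)\cJ=1=(1\ot\epsilon)\cJ$ and
\begin{equation}\label{dyn}
\cJ_{12,3}(\lambda)\cJ_{12}(\lambda+h^{(3)})=
\cJ_{1,23}(\lambda)\cJ_{23}(\lambda).
\end{equation}
A constant twist is an invertible $J\in\cU^{(2)}$, not necessarily of weight
zero, with $(\epsilon\ot1)J=1=(1\ot\epsilon)J$ and
\begin{equation}\label{con}
J_{12,3}J_{12}=J_{1,23}J_{23}.
\end{equation}
It is gauge equivalent to the twists $J^y=\Delta(y)^{-1}J(y\ot y)$, where
$y\in\cU$ is invertible and $\epsilon(y)=1$.
\end{defi}

A constant twist is a tensor structure on the forgetful functor. It gives a
coproduct $\Delta^J=J^{-1}\Delta(\cdot)J$ with antipode $S^J$ and $R$-matrix
$R^J=J_{21}^{-1}RJ$. Its {\it pivotal element} $g\in\cU$ is defined by
\begin{equation}\label{piv}
\ev'(J(v\ot\varphi))=\ev(J(\varphi\ot gv)),\qquad v\in V,\ \varphi\in V^*,
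\end{equation}
where $\ev(\varphi\ot v)=\varphi(v)$ and
$\ev'(v\ot\varphi)=\varphi(q^{2\rho}v)$. As in any ribbon Hopf algebra, $g$ is
group-like for $\Delta^J$ and
\begin{equation}\label{rib}
\tr_V(g)=\tr_V(q^{2\rho}),\qquad g=\theta\cdot m(S^J\ot1)(R^J_{21}),
\end{equation}
with $m$ the multiplication. The pivotal element of $J^y$ is $y^{-1}gy$.

For a function $x:X\to\cU$ we write
$\bx(\lambda)=x_1(\lambda+h^{(2)})x_2(\lambda)$. The following notion is taken
from \cite{EN} for $J=1$ and from \cite{BRT} in general.

\begin{defi}
Let $\cJ$ be a dynamical twist and $x(\lambda)\in\cU$ invertible with
$\epsilon(x(\lambda))=1$. If
\begin{equation}\label{virf}
J=\Delta(x(\lambda))^{-1}\cJ(\lambda)\bx(\lambda)
\end{equation}
is independent of $\lambda$, then $x$ is called a vertex-IRF transformation
from $J$ to $\cJ$.
\end{defi}

In this situation $J$ is a constant twist. Indeed, the two sides of \eqref{dyn}
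arise from those of \eqref{con} by multiplying by
$(\Delta\ot1)\Delta(x(\lambda))$ on the left and by
$x_3^{-1}(\lambda)x_2^{-1}(\lambda+h^{(3)})x_1^{-1}(\lambda+h^{(2)}+h^{(3)})$
on the right. Note also that $x(\lambda)y$ is a vertex-IRF transformation from
$J^y$ to $\cJ$.

\section{Dynamical quantum groups}

\subsection{The dynamical quantum group $\cA^{\cJ}$}

We recall \cite[\S 3.3]{S} in matrix form. Let $F$ be the algebra of complex
valued functions on $X$, and regard $K=F\ot F$ as an algebra of functions of
$(\lambda,\mu)$. For a Hopf algebra $\cH$ put $\cH_K=K\ot\cH$. Its coproduct
and counit extend to maps
\begin{equation}\label{coring}
a(\lambda,\mu)\mapsto\Delta_{\cH}(a(\lambda,\mu))\in\cH_K\ot_F\cH_K,\qquad
a(\lambda,\mu)\mapsto\epsilon_{\cH}(a(\lambda,\lambda))\in F.
\end{equation}
Here $a\ot_Fa'$ is identified with the function
$a(\lambda,\nu)\ot a'(\nu,\mu)$ of three variables.

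Let $L^V\in\mathrm{End}(V)\ot\cA$ be the matrix of coefficients of $V$. The
regular actions of $\cU$ are given by $u\cdot L^V\cdot u'=u'L^Vu$, and
$\cA_K[\alpha,\beta]$ is the $K$-span of the entries of the matrices
$\pi_\alpha L^V\pi_\beta$. The dynamical quantum group $\cA^{\cJ}$ is
$\cA_K=\bigoplus\cA_K[\alpha,\beta]$, with the maps \eqref{coring} and with the
multiplication
\[
L^V_1\circ L^W_2=\cJ(\lambda)^{-1}L^{V\ot W}\cJ(\mu),\qquad
(fa)\circ(f'a')=f(\lambda+\alpha,\mu+\beta)f'(\lambda,\mu)\,a\circ a'
\]
for $f,f'\in K$ and $a'\in\cA_K[\alpha,\beta]$. Similarly, a constant twist $J$
defines a Hopf algebra $\cA_J$, namely the coalgebra $\cA$ with the product
$L^V_1L^W_2=J^{-1}L^{V\ot W}J$. Gauge equivalent twists give isomorphic Hopf
algebras.

\subsection{Untwisted realizations}

\begin{defi}
An untwisted realization of $\cA^{\cJ}$ over a complex Hopf algebra $\cH$ is a
unital $K$-linear bijection $\phi:\cH_K\to\cA^{\cJ}$ which respects the maps
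\eqref{coring}, and which is multiplicative for the product
\[
a\circ a'=a(\lambda+\alpha,\mu+\beta)\,a'(\lambda,\mu),\qquad
a'\in\cH_{\alpha\beta}:=\phi^{-1}(\cA_K[\alpha,\beta]).
\]
\end{defi}

Thus $\phi$ is an isomorphism of $T$-bialgebroids in the sense of
\cite[\S 3.1]{S}. We impose no condition on the antipode, since it is
determined by the other structure maps \cite[\S 2.1]{KR}. For $J=1$, part
{\bf a} of the next theorem is Stokman's construction.

\begin{thm}\label{real}
Let $\cJ$ be a dynamical twist.

{\bf a.} If $x$ is a vertex-IRF transformation from $J$ to $\cJ$, then
$\phi_x(a)=x(\mu)\cdot a\cdot x^{-1}(\lambda)$ is an untwisted realization of
$\cA^{\cJ}$ over $\cA_J$.

{\bf b.} If $\phi$ is an untwisted realization of $\cA^{\cJ}$ over any Hopf
algebra $\cH$, then there are $J$ and $x$ as in {\bf a} and a Hopf algebra
isomorphism $\cH\simeq\cA_J$ under which $\phi=\phi_x$.
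\end{thm}

\begin{proof}
Let $\phi$ be a unital $K$-linear bijection and put
$\psi^V(\lambda,\mu)=\phi^{-1}(L^V)$. It respects \eqref{coring} if and only if
\[
\Delta_{\cH}(\psi_{ik}(\lambda,\mu))=
\sum_j\psi_{ij}(\lambda,\nu)\ot\psi_{jk}(\nu,\mu),\qquad
\epsilon_{\cH}(\psi(\lambda,\lambda))=1.
\]
Assume this. Specializing $\phi$ at $\lambda=\mu=0$ gives a coalgebra
isomorphism $\cH\simeq\cA$, by which we identify $\psi^V(0,0)$ with $L^V$. The
matrices $x(\lambda)=\epsilon_{\cH}(\psi^V(\lambda,0))$ are natural in $V$, and
$\epsilon(x(\lambda))=1$. Applying counits to the displayed formula shows that
$x(\lambda)$ has inverse $\epsilon_{\cH}(\psi^V(0,\lambda))$ and that
$\psi^V(\lambda,\mu)=x(\lambda)L^Vx(\mu)^{-1}$. Hence $\phi=\phi_x$.
Conversely, each $\phi_x$ respects \eqref{coring}.

It remains to decide when $\phi_x$ is multiplicative. With $L_1^VL_2^W$ the
product in $\cH$,
\[
\psi^V_1\circ\psi^W_2=\bx(\lambda)L^V_1L^W_2\,\bx(\mu)^{-1},\qquad
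\phi_x^{-1}(L^V_1\circ L^W_2)=\cJ(\lambda)^{-1}\psi^{V\ot W}\cJ(\mu).
\]
Write $J(\lambda)$ for the right hand side of \eqref{virf}. The two expressions
agree if and only if $L^V_1L^W_2=J(\lambda)^{-1}L^{V\ot W}J(\mu)$ for all
$\lambda,\mu$. This proves {\bf a}. For {\bf b}, applying the counit to this
identity gives $J(\lambda)=J(\mu)$, and the identity then says that
$\cH=\cA_J$.
\end{proof}

\section{Constant twists and Belavin-Drinfeld data}

\subsection{The Belavin-Drinfeld twists}

A bicharacter $b$ of $X$ is a constant twist. We attach to it the bicharacters
$\omega(\mu,\nu)=b(\mu,\nu)/b(\nu,\mu)$ and
$\chi(\mu,\nu)=q^{(\mu,\nu)}\omega(\mu,\nu)$, and the elements
\[
A_\beta=\chi(\cdot,\beta),\qquad B_\beta=\chi(\beta,\cdot)^{-1},\qquad
E_i=e_i\,b(\cdot,\alpha_i),\qquad F_i=b(\alpha_i,\cdot)^{-1}f_i .
\]
Since $\chi(\nu,\nu)=q^{(\nu,\nu)}$, the maps $\beta\mapsto A_\beta$ and
$\beta\mapsto B_\beta$ from $X$ to $T$ are injective. A direct computation
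gives
\[
\Delta^b(E_i)=E_i\ot A_i+1\ot E_i,\quad
\Delta^b(F_i)=F_i\ot1+B_i\ot F_i,\quad
[E_i,F_j]=\delta_{ij}(A_i-B_i).
\]
Let $N^+$ and $N^-$ be the algebras generated by the $E_i$ and by the $F_i$.
Their weight spaces differ from those of $U^\pm$ by factors from $T$. We have
$R^b=\chi\hR$, where $\hR=b^{-1}R_0b=1+\sum_iE_i\ot F_i+\cdots$ is the
canonical element of the nondegenerate pairing of $N^+$ with $N^-$.

\begin{defi}
A Belavin-Drinfeld datum $(\tau,\omega)$ consists of a bijection
$\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ and an alternating
bicharacter $\omega$ of $X$ such that
\begin{equation}\label{datum}
\omega(\tau\alpha-\alpha,\nu)=q^{(\tau\alpha+\alpha,\nu)},\qquad
\alpha\in\Gamma_1,\ \nu\in X.
\end{equation}
\end{defi}

By \eqref{datum}, no nonempty sum of vectors $\tau\alpha-\alpha$ vanishes. In
particular $\tau$ has no cycles. Condition \eqref{datum} is equivalent to
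$A_{\tau\alpha}=B_\alpha$, so that
\begin{equation}\label{iso}
\chi(\tau\alpha,\tau\beta)=\chi(\beta,\tau\alpha)^{-1}=\chi(\alpha,\beta),
\qquad\alpha,\beta\in\Gamma_1.
\end{equation}
Hence $\tau$ is an isometry, and $(\Gamma_1,\Gamma_2,\tau)$ is a triple in the
sense of \cite{BD}.

Choose $b$ with the given $\omega$. The pairing of monomials in the $E_i$ with
monomials in the $F_j$ depends only on the relevant numbers
$\chi(\alpha_i,\alpha_j)$, and its radical gives the relations of $N^\pm$. By
\eqref{iso} we thus have algebra endomorphisms $\tau$ of $N^+$ and $\tau'$ of
$N^-$ with $E_j\mapsto E_{\tau j}$ and $F_{\tau j}\mapsto F_j$ for
$j\in\Gamma_1$, which kill the remaining generators, and
$(\tau\ot1)\hR=(1\ot\tau')\hR$. High powers of $\tau$ and $\tau'$ equal the
counit. We put
\[
J_{\tau,b}=b\,\Theta_\tau,\qquad
\Theta_\tau=(\tau\ot1)(\hR)\,(\tau^2\ot1)(\hR)\,(\tau^3\ot1)(\hR)\cdots .
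\]
Two choices of $b$ differ by the coboundary of a function $y$ on $X$, which we
may take to be $1$ on $\Gamma$. Gauging by $y$ transforms one $J_{\tau,b}$ into
the other. The next proposition adapts \cite[\S 4]{ESS} to our setting.

\begin{prop}
$J_{\tau,b}$ is a constant twist.
\end{prop}

\begin{proof}
We verify \eqref{con} for $\Theta=\Theta_\tau$ and the coproduct $\Delta^b$.
Write $\hR=\sum u_\beta\ot v_\beta$ with $u_\beta$ of weight $\beta$, and put
$\hR^A=\sum u_\beta\ot A_\beta\ot v_\beta$ and
$\hR^B=\sum u_\beta\ot B_\beta\ot v_\beta$. Quasi-triangularity gives
\[
\hR_{12,3}=\hR^A\hR_{23},\qquad\hR_{1,23}=\hR^B\hR_{12},\qquad
\hR_{12}\hR^A\hR_{23}=\hR_{23}\hR^B\hR_{12},
\]
and $A_{\tau\alpha}=B_\alpha$ gives $\tau_1(\hR^B)=\tau_3'(\hR^A)$. Hence the
operators $\mathsf{L}(Z)=\tau_1(\hR_{1,23}Z)$ and
$\mathsf{M}(Z)=\tau'_3(\hR_{12,3}Z)$ commute. By iteration, a fixed point $Z$
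of $\mathsf{L}$ is determined by $\epsilon_1(Z)$, and a fixed point of
$\mathsf{M}$ by $\epsilon_3(Z)$.

Since $\Theta=(\tau\ot1)(\hR\Theta)=(1\ot\tau')(\hR\Theta)$, the element
$Z=\Theta_{12,3}\Theta_{12}$ is fixed by $\mathsf{M}$ and
$Z'=\Theta_{1,23}\Theta_{23}$ is fixed by $\mathsf{L}$. Now $\mathsf{L}(Z)$ is
fixed by $\mathsf{M}$ and $\epsilon_3(\mathsf{L}(Z))=\Theta=\epsilon_3(Z)$, so
$\mathsf{L}(Z)=Z$. Finally $\epsilon_1(Z)=\Theta=\epsilon_1(Z')$, so $Z=Z'$.
\end{proof}

\subsection{The principal grading}

Let $J$ be an arbitrary constant twist. We call a $\Z$-grading of all modules a
{\it $J$-grading} if all morphisms, and all maps $J:V\ot W\to V\ot W$, preserve
degrees. Here the source of $J$ carries the tensor product of the gradings of
$V$ and $W$, and the target carries the grading of the module $V\ot W$.

We use Laurent's theorem \cite{La}: an irreducible closed subvariety of a
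complex algebraic torus in which the torsion points are Zariski dense is a
translate of a subtorus by a torsion point.

\begin{prop}\label{grading}
After a gauge transformation, giving $V[\nu]$ the degree $(2\rho,\nu)$ defines
a $J$-grading, and $g$ agrees with $q^{2\rho}$ on all $\xi_\kappa$ and
$\eta_\kappa$.
\end{prop}

\begin{proof}
The eigenvalues of $g$ on modules generate a finitely generated subgroup
$\Xi\subset\C^*$. The diagonalizable group $D=\mathrm{Hom}(\Xi,\C^*)$ acts on
each module through the generalized eigenspaces of $g$. Its elements are
group-like for $\Delta^J$, and it contains the semisimple part $g_s$ of $g$.
Put
\[
Z=\{(d,t)\in D\times T\mid \tr_V(d)=\tr_V(t)\text{ for all }V\}.
\]
For $d\in D$ the map $V\mapsto\tr_V(d)$ is a character of the representation
ring $\Z[X]^{\cW}$. So $Z\to D$ is finite and surjective, and its fibers are
$\cW$-orbits. Consequently each irreducible component of $Z$ maps onto a
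component of $D$.

Let $(d,t)\in Z$ with $d$ of finite order. We claim that $t$ has finite order.
By Weyl's character formula, $\sum_{\nu\in\cW\mu}t^{k\nu}$ is a signed sum of at
most $|\cW|$ numbers $\tr_V(d)$, with $\dim V$ bounded by a polynomial in $k$.
These power sums thus grow polynomially, whence $|t^\mu|\le1$ for all $\mu$.
The same holds for all Galois conjugates, since $Z$ is defined over
$\mathbb{Q}$. Moreover $t^\mu$ is an algebraic integer, because $\Z[X]$ is
integral over $\Z[X]^{\cW}$. Kronecker's theorem proves the claim. So torsion
points are dense in each component of $Z$, and each component is a torsion
translate of a subtorus.

By \eqref{rib}, $(g_s,q^{2\rho})\in Z$. The subtorus belonging to a component
through this point contains a power of the point. As $q$ is not a root of
unity, its image in $T$ contains $z^{2\rho}$ for all $z\in\C^*$. Hence there
are a cocharacter $\vartheta$ of $D$ and an integer $k>0$ with
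\begin{equation}\label{tr}
\tr_V(g_s\vartheta(z))=\sum_\nu\dim V[\nu]\,(qz^k)^{(2\rho,\nu)}.
\end{equation}
A component through $(1,1)$ is a torus isogenous to the identity component of
$D$. After replacing $\vartheta$ and $k$ by multiples we therefore also have
\[
\tr_V(\vartheta(z))=\sum_\nu\dim V[\nu]\,z^{2k(\rho',\nu)}
\]
for some dominant $\rho'\in X\ot\mathbb{Q}$.

The highest $\vartheta$-degree in $V_\kappa$ is $2k(\rho',\kappa)$, so
\eqref{tr} gives $(\rho',\kappa)\ge(\rho,\kappa)$ for all $\kappa\in X_+$. If
$\kappa$ is a positive multiple of $\rho'$, then the subspace of highest degree
is a line. It contributes a nonzero term to \eqref{tr}, so equality holds. Thus
\[
(\rho'-\rho,\rho'-\rho)=-(\rho'-\rho,\rho)\le0,
\]
and $\rho'=\rho$. The $J$-grading defined by $\vartheta$ therefore has, after
division by $k$, the same graded dimensions as the grading by $(2\rho,\cdot)$.
We gauge by an element of $\cU$ which matches the two gradings on each simple
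module. The last assertion follows from the extreme terms of \eqref{tr}.
\end{proof}

\subsection{The triangular form}

The use of the vectors $\xi_\kappa\ot\eta_{\kappa'}$ below is modeled on
Neshveyev's and Tuset's \cite{NT} treatment of invariant cocycles, which goes
back to Kazhdan and Lusztig.

\begin{prop}\label{tri}
Every constant twist is gauge equivalent to a twist $J=b\,\Theta$ with pivotal
element $q^{2\rho}$, where $b$ is a bicharacter and
\begin{equation}\label{Theta}
\Theta=1+\sum_{(\rho,\beta)=(\rho,\gamma)>0}\Theta_{\beta\gamma},\qquad
\Theta_{\beta\gamma}\in N^+_\beta\ot N^-_{-\gamma}.
\end{equation}
\end{prop}

\begin{proof}
Let $J$ be as in Proposition \ref{grading}. For degree reasons it preserves the
lines spanned by $\xi_\kappa\ot\xi_\sigma$ and by $\eta_\kappa\ot\eta_\sigma$.
We write $\sim$ for equality up to a nonzero scalar.

{\it Step 1.} We construct a gauge transformation. Put
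$w_{\kappa\kappa'}=J(\xi_\kappa\ot\eta_{\kappa'})$. The transition morphism
\[
V_{\kappa+\sigma}\ot V_{-\kappa'-\sigma}\to
V_\kappa\ot V_\sigma\ot V_{-\sigma}\ot V_{-\kappa'}\to
V_\kappa\ot V_{-\kappa'},\qquad
\xi_{\kappa+\sigma}\ot\eta_{\kappa'+\sigma}\mapsto\xi_\kappa\ot\eta_{\kappa'},
\]
is given by the Cartan embeddings and an invariant pairing $\ev_\sigma$ of
$V_\sigma$ with $V_{-\sigma}$. The pairing $\ev_\sigma\circ J$ is nondegenerate,
since tensor functors preserve duals. It has degree zero, so it does not vanish
on $\xi_\sigma\ot\eta_\sigma$. From the consequence
\begin{equation}\label{four}
J_{12,34}J_{12}J_{34}=J_{1,234}J_{23,4}J_{23}
\end{equation}
of \eqref{con} it follows that the transition morphism sends
$w_{\kappa+\sigma,\kappa'+\sigma}$ to a nonzero multiple of
$w_{\kappa\kappa'}$. The pairs with a given difference $\kappa-\kappa'$ contain
a cofinal chain. We can thus rescale the $w_{\kappa\kappa'}$ so that they are
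compatible with all transition morphisms, with $w_{00}=1$. By (F1) there is a
unique $y\in\cU$ which maps $\xi_\kappa\ot\eta_{\kappa'}$ to
$w_{\kappa\kappa'}$ in each module $V_\kappa\ot V_{-\kappa'}$, and
$\epsilon(y)=1$. For $v\in V[\nu]$ we have
\begin{equation}\label{y}
\Delta(y)(\xi_\sigma\ot v)\sim J(\xi_\sigma\ot yv),\qquad
\Delta(y)(v\ot\eta_\sigma)\sim J(yv\ot\eta_\sigma),
\end{equation}
with scalars depending only on $\sigma$ and $\nu$. For
$v=\xi_\kappa\ot\eta_{\kappa'}$ this follows from \eqref{con}, the transition
morphisms show that the scalars depend only on $\sigma$ and $\kappa-\kappa'$,
and the general case follows from (F1).

{\it Step 2.} The element $y$ is invertible. Suppose $yv=0$, with
$v=\sum v_\nu$ its weight decomposition. By \eqref{y}, $y$ kills a vector
$\sum_\nu s_\nu\,\xi_\sigma\ot v_\nu\ot\eta_{\sigma'}$ with all $s_\nu\neq0$.
An invariant functional $\varphi$ on $V_\sigma\ot V\ot V_{-\sigma'}$ satisfies
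$\varphi\circ y=\varphi$, so
$\varphi(\xi_\sigma\ot v_{\sigma'-\sigma}\ot\eta_{\sigma'})=0$. These
functionals correspond to the morphisms $V_{-\sigma'}\ot V_\sigma\to V^*$. By
(F1) they induce all functionals on $V[\sigma'-\sigma]$ if $\sigma$ is
sufficiently dominant. Hence $v=0$.

Since $g$ is group-like for $\Delta^J$, it acts on $w_{\kappa\kappa'}$ by
$q^{(2\rho,\kappa-\kappa')}$. So after replacing $J$ by $J^y$ we have
$g=q^{2\rho}$ and, for $v\in V[\nu]$,
\[
J(\xi_\sigma\ot v)=s(\sigma,\nu)\,\xi_\sigma\ot v,\qquad
J(v\ot\eta_\sigma)=s'(\nu,-\sigma)\,v\ot\eta_\sigma
\]
with nonzero scalars $s$ and $s'$.

{\it Step 3.} We normalize these scalars. On a vector space with basis $[\nu]$
($\nu\in X$) define $l_\sigma[\nu]=s(\sigma,\nu)[\nu+\sigma]$ and
$l'_\sigma[\nu]=s'(\nu,-\sigma)[\nu-\sigma]$. By \eqref{con},
$l_\sigma l_{\sigma'}\sim l_{\sigma+\sigma'}$ and
$l_\sigma l'_{\sigma'}=l'_{\sigma'}l_\sigma$. Choose a basis
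$\sigma_1,\ldots,\sigma_r\in X_+$ of $X$ and put
$l(\sum k_i\sigma_i)=l_{\sigma_1}^{k_1}\cdots l_{\sigma_r}^{k_r}$. Then
$l(\mu)l(\nu)=b(\mu,\nu)l(\mu+\nu)$ for a bicharacter $b$. Define a function
$f$ on $X$ by $l(\nu)[0]=f(\nu)[\nu]$. Then $f(\sigma)l_\sigma=l(\sigma)$ and
$f(-\sigma)l'_\sigma l(\nu)[0]=l(\nu)l(-\sigma)[0]$. This means that gauging by
$f$ turns both $s$ and $s'$ into restrictions of $b$. It does not change $g$.

{\it Step 4.} Now $\Theta=b^{-1}J$ is a twist for $\Delta^b$ which fixes all
vectors $\xi_\sigma\ot v$ and $v\ot\eta_\sigma$. By \eqref{four} for $\Theta$,
\[
\Theta_{12,34}(\xi_\kappa\ot\eta_{\kappa'}\ot\xi_\sigma\ot\eta_{\sigma'})=
\xi_\kappa\ot\Theta(\eta_{\kappa'}\ot\xi_\sigma)\ot\eta_{\sigma'}.
\]
Choose $\Theta'\in N^+\ot N^-$ which agrees with $\Theta$ on
$\eta_{\kappa'}\ot\xi_\sigma$. We have $\Delta^b(E_i)(\xi_\kappa\ot v)=
\xi_\kappa\ot E_iv$ and $\Delta^b(F_i)(v\ot\eta_{\sigma'})=F_iv\ot\eta_{\sigma'}$.
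By (F1), $\Theta'$ therefore agrees with $\Theta$ on any given $V\ot W$ once
$\kappa'$ and $\sigma$ are sufficiently dominant. By (F2) each homogeneous
component of $\Theta'$ is eventually constant. So $\Theta$ is a series with
terms in $N^+_\beta\ot N^-_{-\gamma}$, and its constant term is $1$. Finally
$q^{2\rho}$ is group-like for both $\Delta$ and $\Delta^J$, so that
$q^{2\rho}\ot q^{2\rho}$ commutes with $\Theta$. This gives \eqref{Theta}.
\end{proof}

\subsection{The terms of first order}

In this subsection $J=b\,\Theta$ is as in Proposition \ref{tri}. Let
$E_i\ot n_i$ be the part of $\Theta$ whose first leg has weight $\alpha_i$, and
$p_j\ot F_j$ the part whose second leg has weight $-\alpha_j$. We have
\begin{equation}\label{Gauss}
R^J=\Theta_{21}^{-1}\chi\Psi,\qquad
\Psi=\hR\Theta=1+\sum_iE_i\ot(F_i+n_i)+\cdots .
\end{equation}
The following lemma depends on $g=q^{2\rho}$. It fails for the twist
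$\Theta=\hR^{-1}$, which also has the form \eqref{Theta}.

\begin{lem}\label{key}
For all $i$ we have $n_i\neq-F_i$.
\end{lem}

\begin{proof}
Let $C^-\subseteq N^-$ be the algebra generated by the second legs of the
homogeneous components of $\Theta$, and $C^+\subseteq N^+$ the algebra
generated by the first legs of those of $\Psi$. The identity
$\Theta_{1,23}=\Theta_{12,3}\Theta_{12}\Theta_{23}^{-1}$ shows that $C^-$ is a
left coideal for $\Delta^b$. In the same way $C^+$ is a right coideal for
$\chi^{-1}(\Delta^b)^{op}(\cdot)\chi$, because $\Psi$ is a twist for this
coproduct. After removing the factors from $T$, the algebras $C^\pm$ therefore
give one-sided coideal subalgebras of $U^\pm U^0$ containing $U^0$.

By Heckenberger and Schneider \cite[Thm.~7.3]{HS}, in the conventions of
\cite{J} the right coideal subalgebras of $U^+U^0$ containing $U^0$ are the
algebras $U^+[w]U^0$ ($w\in\cW$), where $U^+[w]$ is generated by Lusztig root
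vectors. The other one-sided cases follow using the antipode and the Chevalley
involution. Root vectors belong to copies of quantum $\mathfrak{sl}(2)$. Hence
$C^+$ and $C^-$ are generated by elements $u_\beta$, with weights $\beta$ in a
subset $\Sigma\subseteq\Phi$, such that
\begin{equation}\label{sl2}
u_\beta^k:V[\nu]\to V[s_\beta\nu]\ \text{ is bijective if }\
(\nu,\beta^\vee)=-k\le0 .
\end{equation}

Call a subspace $Y\subseteq V$ {\it stable} if $R^J(Y\ot W)\subseteq Y\ot W$
for all $W$. We claim that a stable $Y$ is a sum of weight spaces $Y[\nu]$ and
is preserved by $C^\pm$. Indeed,
$R^J(v\ot\eta_\kappa)=\Theta_{21}^{-1}(A_{-\kappa}v\ot\eta_\kappa)$. The
coefficient of $\eta_\kappa$ shows that the $A_{-\kappa}$ preserve $Y$, and they
separate weights. By (F2) the second legs of the components of $\Theta^{-1}$
preserve $Y$, and they generate $C^-$. Then \eqref{Gauss} shows that $\Psi$
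preserves $Y\ot W$, so that $C^+$ preserves $Y$.

Next we show that $\mu_Y=\sum_\nu\dim Y[\nu]\,\nu$ is dominant for stable $Y$.
By \eqref{sl2}, $(\mu_Y,\beta)\ge0$ for $\beta\in\Sigma$. Let $\kappa$ be the
dominant conjugate of $\mu_Y$ and $\zeta\in V_\kappa$ a nonzero vector of weight
$\mu_Y$. All $u_\beta$ kill $\zeta$, since $\mu_Y+\beta$ is longer than
$\kappa$. So $R^J(\zeta\ot w)=\zeta\ot\ell w$ with $\ell=\chi(\mu_Y,\cdot)$. As
$(1\ot\Delta^J)(R^J)=R^J_{13}R^J_{12}$, the element $\ell$ is group-like for
$\Delta^J$, and $S^J(\ell)=\ell^{-1}$. Now \eqref{rib} gives
\[
q^{(2\rho,\mu_Y)}\zeta=g\zeta=\theta\ell^{-1}\zeta=q^{(2\rho,\kappa)}\zeta .
\]
Hence $\mu_Y=\kappa$.

Suppose now that $n_i=-F_i$. Then $F_i\in C^-$, and $\alpha_i\notin\Sigma$ by
\eqref{Gauss}. Take $\kappa\in X_+$ regular and $0\ne\zeta\in V_\kappa$ of
weight $s_i\kappa$. The vector $\zeta$ is killed by all $u_\beta$ with
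$\beta>0$, because $s_i\beta>0$. Let $Y$ be the span of the first legs of all
vectors $R^J(\zeta\ot w)$. It is stable, since the first legs of $R^J$ form an
algebra. It contains $\zeta$ and lies in $N^-\zeta$, so $Y[\kappa]=0$. As $F_i$
preserves $Y$, we have $\dim Y[\nu]\le\dim Y[s_i\nu]$ whenever
$(\nu,\alpha_i)>0$, with strict inequality for $\nu=\kappa$. Thus
$(\mu_Y,\alpha_i)<0$, a contradiction.
\end{proof}

Let $\partial_i$ and $\partial_i'$ be the derivations of $N^+$, with values in
$\cU$, which send $E_i$ to $A_i$ and to $B_i$ respectively and kill the other
generators. Let $\delta_j$ and $\delta_j'$ be the derivations of $N^-$ which
similarly send $F_j$ to $B_j$ and to $A_j$. Then
$[u,F_i]=\partial_iu-\partial_i'u$ and $[E_j,v]=\delta_j'v-\delta_jv$. The part
of the twist equation for $\Theta$ whose third leg has weight $-\alpha_j$ reads
\begin{equation}\label{edge}
\Delta^b(p_j)\Theta=(1\ot\delta_j)(\Theta)+\Theta(1\ot p_j).
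\end{equation}
Taking in addition the first leg of weight $\alpha_i$, we get
\begin{equation}\label{corner}
[p_j,n_i]=\delta_j(n_i)-\partial_i(p_j).
\end{equation}

\begin{lem}\label{lin}
Let $I\subseteq\Gamma$. Suppose that $n_i=\sum_{k\in I}a_{ik}F_k$ and
$p_j=\sum_{k\in I}a_{kj}E_k$ for $i,j\in I$, with $a$ a complex matrix.

{\bf a.} The matrix $1+a$ is invertible. The nonzero entries of
$c=a(1+a)^{-1}$ are the $c_{\tau j,j}$ \textup{(}$j\in\Gamma_1$\textup{)}, for a
Belavin-Drinfeld datum $(\tau,\omega)$ with $\Gamma_1,\Gamma_2\subseteq I$.

{\bf b.} If $v$ is a polynomial without constant term in the $F_j$
\textup{(}$j\in I$\textup{)} and $\delta_jv=[p_j,v]$ for all $j\in I$, then
$v=0$. The same holds for a polynomial $u$ without constant term in the $E_i$
\textup{(}$i\in I$\textup{)} with $\partial_iu=[n_i,u]$ for all $i\in I$.
\end{lem}

\begin{proof}
{\bf a.} With $\mathsf{A}=\mathrm{diag}(A_i)$ and
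$\mathsf{B}=\mathrm{diag}(B_i)$, equation \eqref{corner} becomes
\[
(1+a)\mathsf{A}a=a\mathsf{B}(1+a).
\]
If a row vector $w$ satisfies $w(1+a)=0$, then $w\mathsf{B}(1+a)=0$. The $B_i$
are linearly independent, so the $i$th row of $1+a$ vanishes whenever
$w_i\neq0$. By Lemma \ref{key}, $w=0$. Hence $1+a$ is invertible and
$\mathsf{A}c=c\mathsf{B}$. So $c_{ij}\neq0$ implies $A_i=B_j$. As the $A_i$ are
distinct and the $B_j$ are distinct, this proves {\bf a}.

{\bf b.} The hypothesis is equivalent to $\delta_jv=\sum_kc_{kj}\delta_k'v$.
Write $\delta_jv=r_j(v)B_j$ and $\delta'_jv=r'_j(v)A_j$. Then
$r_jv=c_{\tau j,j}r'_{\tau j}v$ for $j\in\Gamma_1$, and $r_jv=0$ otherwise. Up
to nonzero scalars on each weight space, $r_j$ and $r'_j$ are the two skew
derivations of \cite[1.2.13]{L}. In particular $r'_k$ commutes with $r_j$ up to
such scalars, $\epsilon r_k'=\epsilon r_k$, and $v$ is determined by the numbers
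$\langle j_1,\ldots,j_m\rangle=\epsilon(r_{j_1}\cdots r_{j_m}v)$. It follows
that $\langle j_1,\ldots,j_m\rangle$ vanishes if $j_m\notin\Gamma_1$, and is a
multiple of $\langle\tau j_m,j_1,\ldots,j_{m-1}\rangle$ otherwise. Since $\tau$
has no cycles, all these numbers vanish. For $u$ one argues in the same way from
$\partial_iu=\sum_kc_{ik}\partial'_ku$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{BD}
Let $\g$ be simple and let $q$ not be a root of unity.

{\bf a.} The map $(\tau,\omega)\mapsto J_{\tau,b}$ is a bijection from the set
of Belavin-Drinfeld data onto the set of gauge classes of constant twists.

{\bf b.} The character group of $\cA_{J_{\tau,b}}$ is
$\{t\in T\mid t^{\tau\alpha}=t^\alpha\text{ for all }\alpha\in\Gamma_1\}$.
\end{thm}

\begin{proof}
We first prove surjectivity. Let $J=b\,\Theta$ be as in Proposition \ref{tri}.
The degree condition in \eqref{Theta} shows that Lemma \ref{lin} applies to the
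set $I$ of short simple roots (all roots count as short in the simply laced
case). For $\alpha_i$ long, the same condition shows that $n_i$ is the sum of a
linear combination of long generators and a polynomial $v$ in the short ones.
For $j\in I$ we have $\partial_i(p_j)=0$, so \eqref{corner} gives
$[p_j,v]=\delta_jv$. Hence $v=0$. In the same way $p_j$ is linear for
$\alpha_j$ long.

So Lemma \ref{lin} applies to $I=\Gamma$, and yields a datum $(\tau,\omega)$.
As $\tau$ has no cycles, we can gauge by an element of $T$ to make all
$c_{\tau j,j}$ equal to $1$. Then $a=c+c^2+\cdots$, so $\Theta$ and
$\Theta_\tau$ have the same elements $p_j$. Suppose that
$\Theta\neq\Theta_\tau$, and let $Z$ be the part of $\Theta-\Theta_\tau$ of
lowest degree $(\rho,\beta)$. By \eqref{edge},
$(1\ot\delta_j)(Z)=[1\ot p_j,Z]$ for all $j$. Lemma \ref{lin} gives $Z=0$, a
contradiction.

Next we compute the pivotal element of an arbitrary $J_{\tau,b}$. It commutes
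with $q^{2\rho}$, so $\xi_\kappa$ and $\eta_\kappa$ are eigenvectors. The
nonconstant terms of $\Theta_\tau$ have nonzero total weight. They do not
contribute to \eqref{piv} when $v$ and $\varphi$ have opposite weights, so $g$
agrees with $q^{2\rho}$ on $\xi_\kappa$ and $\eta_\kappa$. Since $J_{\tau,b}$
preserves the line through $\xi_\kappa\ot\eta_{\kappa'}$, (F1) gives
$g=q^{2\rho}$.

Now let $(J_{\tau,b})^y=J_{\tilde\tau,\tilde b}$. Then $y$ commutes with
$q^{2\rho}$, so it preserves the lines through $\xi_\kappa$ and
$\eta_{\kappa'}$. Hence $\Delta(y)$ preserves the line through
$\xi_\kappa\ot\eta_{\kappa'}$, and by (F1) $y$ is a function on $X$. Comparing
diagonal parts shows that $\tilde b/b$ is symmetric, so $\tilde\omega=\omega$.
Comparing terms of first order shows that $\tau$ and $\tilde\tau$ have the same
set of pairs $(\tau^k\alpha,\alpha)$ with $k\ge1$, so $\tilde\tau=\tau$. This
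proves {\bf a}. The characters of $\cA_J$ are the elements $y$ with $J^y=J$. By
the argument just given these are the $y\in T$ for which $y\ot y$ commutes with
$\Theta_\tau$, which proves {\bf b}.
\end{proof}

Theorems \ref{real} and \ref{BD} show that a Hopf algebra over which some
$\cA^{\cJ}$ has an untwisted realization is isomorphic to one of the
$\cA_{J_{\tau,b}}$.

\section{The exchange dynamical quantum group}

\subsection{The fusion twist}

We recall the construction of \cite{EV}. Fix $\Lambda\in X\ot\C$ with
\begin{equation}\label{gen}
q^{2(\Lambda,\alpha)}\notin q^{2\Z},\qquad\alpha\in\Phi .
\end{equation}
For $\lambda\in X$ the Verma module $M_\lambda$ of highest weight
$\Lambda-\lambda-\rho$ is irreducible. The intertwiners
$M_\lambda\to M_{\lambda+\nu}\ot V$ are the maps $\Phi^v_\lambda$
($v\in V[\nu]$), where $v$ is the coefficient between the highest weight
vectors. The {\it fusion twist} is defined by
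\[
(\Phi^v_{\lambda+\nu}\ot1)\Phi^w_\lambda=\Phi_\lambda^{\cJ(\lambda)(v\ot w)},
\qquad w\in W[\nu].
\]
It is a dynamical twist, and $\cJ(\lambda)-1$ strictly lowers the weight of the
first leg. From now on $\cJ$ denotes this twist, so that $\cA^{\cJ}$ is the
exchange dynamical quantum group.

Let $\check R$ be the braiding and
$\check R(\lambda)=\cJ(\lambda)^{-1}\check R\cJ(\lambda)$. The formula for
$R_{21}R$ gives $\check R^2\Phi^v_\lambda=\Phi_\lambda^{k(\lambda)v}$, where
\[
k(\lambda)=\theta^{-1}\sum_\nu q^{2(\Lambda-\lambda,\nu)-(\nu,\nu)}\pi_\nu .
\]
The double braiding of $M\ot V$ with $W$ equals
$(1\ot\check R)(\check R^2\ot1)(1\ot\check R)$. Applying this to composed
intertwiners yields
\begin{equation}\label{JM}
k_2(\lambda)=\check R(\lambda)\,k_1(\lambda+h^{(2)})\,\check R(\lambda).
\end{equation}
Let $x$ be a vertex-IRF transformation from $J$ to $\cJ$. Put
$\cK(\lambda)=x(\lambda)^{-1}k(\lambda)x(\lambda)$ and
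$P_\nu(\lambda)=x(\lambda)^{-1}\pi_\nu x(\lambda)$. Conjugating \eqref{JM} by
$\bx(\lambda)$ gives
\begin{equation}\label{refl}
\cY(\lambda):=(R^J_{12})^{-1}\cK_1(\lambda)(R^J_{21})^{-1}=
\sum_\nu\cK(\lambda+\nu)\ot P_\nu(\lambda).
\end{equation}
The element $\cK(\lambda)$ is a version of the primitive loop of \cite{BRT}.

\subsection{The obstruction}

\begin{defi}
We call $J_{\tau,b}$ a Cremmer-Gervais twist, and $\cA_{J_{\tau,b}}$ a
Cremmer-Gervais quantum group, if $\g$ is of type $A_r$ and $\tau$ is the shift
$\alpha_i\mapsto\alpha_{i+1}$ \textup{(}$1\le i<r$\textup{)} or its inverse.
\end{defi}

For $r=1$ such a twist is gauge equivalent to $1$.

\begin{prop}\label{nogo}
If there is a vertex-IRF transformation from $J$ to $\cJ$, then $J$ is gauge
equivalent to a Cremmer-Gervais twist.
\end{prop}

\begin{proof}
By Theorem \ref{BD} we may assume that $J=J_{\tau,b}$. Choose $\kappa\in X_+$
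such that $\Gamma_1$ is the set of simple roots orthogonal to $\kappa$. We claim
that all weight spaces of $V_\kappa$ have dimension at most one.

The second legs of $\Theta_\tau$ involve only the $F_j$ with $j\in\Gamma_1$, and
these kill $\xi_\kappa$. By \eqref{Gauss},
$R^J(\xi_\kappa\ot w)=\xi_\kappa\ot\chi(\kappa,\cdot)w$. Let
$Y\subseteq V_\kappa$ be the span of the second legs of all vectors
$(R^J)^{-1}(w\ot\xi_\kappa)$. We apply \eqref{refl} to $w\ot\xi_\kappa$. As
$\cK(\lambda)$ is invertible, we find that $Y$ lies in the span of the vectors
$P_\nu(\lambda)\xi_\kappa$.

The second legs of $(R^J)^{-1}$ form a unital algebra. So $Y$ contains
$\xi_\kappa$, and each $W\ot Y$ is preserved by $(R^J)^{-1}$ and hence by $R^J$.
Take $W=V_\sigma$ with $\sigma$ regular and $v\in Y$. By \eqref{Gauss}, the
coefficients of $\xi_\sigma$ in $R^J(\xi_\sigma\ot v)$ and
$R^J(F_i\xi_\sigma\ot v)$ are nonzero multiples of $\chi(\sigma,\cdot)v$ and
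$\chi(\sigma,\cdot)(F_i+n_i)v$. The elements $F_i+n_i$ have the same span as the
$F_i$. Hence $Y=V_\kappa$. Each $P_\nu(\lambda)$ thus has rank at most one on
$V_\kappa$, which proves the claim.

The claim applies to all multiples $m\kappa$. The module $V_{m\kappa}$ has
$O(m^r)$ weights. Its dimension is a polynomial in $m$, whose degree $N$ is the
number of positive roots outside the span of $\Gamma_1$. Therefore $N\le r$.

Choose $\alpha\in\Gamma\setminus\Gamma_1$. The sums over the paths in the Dynkin
diagram which start at $\alpha$ already give $r$ such roots, so there are no
others. In particular the highest root is one of these sums, and
$\Gamma_1=\Gamma\setminus\{\alpha\}$. So $\g$ is of type $A_r$ and $\alpha$ is
an end node. For $r\ge2$ the set $\Gamma_2$ is connected and differs from
$\Gamma_1$, so it omits the other end node. Thus $\tau$ is a shift or the
restriction of the diagram automorphism. The latter is a shift for $r=2$ and has
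a cycle for $r\ge3$.
\end{proof}

\subsection{The construction in type $A$}

For $0<|q|<1$ and the usual Cremmer-Gervais twist, the next proposition is, up
to conventions, the main result of \cite{BRT}. We give a proof which covers all
$q$, $\Lambda$ and $\omega$. It uses the Vandermonde matrix of \cite{CG} and the
divided difference form of the $R$-matrix, cf. \cite{EH}.

\begin{prop}\label{exist}
For every Cremmer-Gervais twist $J$ there is a vertex-IRF transformation from
$J$ to $\cJ$.
\end{prop}

\begin{proof}
We first take $X=P$ and construct a transformation from some constant twist.
Let $n=r+1$ and let $V=\C^n$ be the vector representation, with basis $v_i$ of
weights $\varepsilon_i$. Put
\[
p=q^{2/n},\qquad z_i=q^{2(\Lambda-\lambda,\varepsilon_i)},\qquad
l_{ij}=(\Lambda-\lambda,\varepsilon_i-\varepsilon_j),\qquad[s]=q^s-q^{-s}.
\]
The operator $H(\lambda)=q^{1/n}\check R(\lambda)$ acts by $q$ on $v_i\ot v_i$,
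and it has eigenvalues $q$ and $-q^{-1}$ on the span of $v_i\ot v_j$ and
$v_j\ot v_i$ for $i\neq j$. By \eqref{JM} and $H^{-1}=H-q+q^{-1}$, its diagonal
entry $s_{ij}$ at $v_i\ot v_j$ satisfies $s_{ij}z_i=z_j(s_{ij}-q+q^{-1})$. Thus
\[
q-s_{ij}=\frac{qz_i-q^{-1}z_j}{z_i-z_j}=\frac{[l_{ij}+1]}{[l_{ij}]}.
\]
For $i<j$ the coefficient of $v_i\ot v_j$ in $H(\lambda)(v_j\ot v_i)$ is $1$, by
the triangularity of $\cJ$. The determinant then shows that the other
off-diagonal entry is $(q-s_{ij})(q-s_{ji})$.

Let $\mathcal{P}$ be the space of polynomials of degree less than $n$. By
\eqref{gen} we have an isomorphism
\[
x_V(\lambda):\mathcal{P}\to V,\qquad
f\mapsto\sum_i\frac{f(z_i)}{\prod_{j>i}[l_{ij}]}\,v_i .
\]
We extend it to isomorphisms $\mathcal{P}^{\ot m}\to V^{\ot m}$ by the rule
\begin{equation}\label{ext}
x_{V'\ot V''}(\lambda)=\cJ(\lambda)\,x_{V'}(\lambda+h^{(2)})_1\,
x_{V''}(\lambda)_2 ,
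\end{equation}
which is consistent by \eqref{dyn}. Identify $f_1\ot\cdots\ot f_m$ with the
polynomial $\prod_af_a(p^{m-a}u_a)$. For $m=2$, the coefficient of $v_i\ot v_j$
in $\bx(\lambda)f$ is $f(z_i,z_j)/d_{ij}$ if $i\ne j$ and
$f(q^{-2}z_i,z_i)/d_{ii}$ if $i=j$. Here the denominators satisfy
$d_{ij}/d_{ji}=q-s_{ij}$ for $i<j$. Comparing with the entries of $H(\lambda)$
we find that $H(\lambda)\bx(\lambda)=\bx(\lambda)\mathsf{D}$, with the constant
operator
\[
\mathsf{D}f=qf+\frac{qu_1-q^{-1}u_2}{u_1-u_2}\bigl(f(u_2,u_1)-f(u_1,u_2)\bigr).
\]

The polynomial $f_0=\prod_{a<a'}(qu_a-q^{-1}u_{a'})\in\mathcal{P}^{\ot n}$ has
eigenvalue $-q^{-1}$ for $\mathsf{D}$ acting in any two adjacent variables. So
$x_{V^{\ot n}}(\lambda)f_0$ lies on the line of invariants in $V^{\ot n}$. The
factors $\cJ$ do not affect its coefficient of $v_1\ot\cdots\ot v_n$, which
therefore equals
\[
\prod_{i<j}\frac{qz_i-q^{-1}z_j}{[l_{ij}+1]}=
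\prod_{i<j}q^{(\Lambda-\lambda,\varepsilon_i+\varepsilon_j)}=1.
\]
Hence $x(\lambda)^{-1}\varphi\,x(\lambda)$ is independent of $\lambda$ when
$\varphi$ is the braiding or the embedding $\C\to V^{\ot n}$. The same holds for
the projection $V^{\ot n}\to\C$, since its composite with the embedding is a
polynomial in braidings. By \eqref{ext} the property passes from $\varphi$ to
$1\ot\varphi\ot1$. By quantum Schur-Weyl duality \cite{Ji} it thus holds for all
morphisms between tensor powers of $V$. So $x(\lambda)x(0)^{-1}$ defines an
element of $\cU$, and by \eqref{ext} it is a vertex-IRF transformation to $\cJ$.

This transformation restricts to any lattice $X$. By Proposition \ref{nogo} we
may assume that it starts from a Cremmer-Gervais twist $J_{\tau,b}$. The diagram
automorphism interchanges the two shifts and preserves the set of admissible
$\Lambda$, so both shifts occur.

It remains to reach every other datum $(\tau,\omega\omega_0)$. By \eqref{datum}
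the character $\omega_0(\alpha_i,\cdot)$ is independent of $i$. In particular
$\omega_0$ is trivial on $Q\times Q$. Let $\nu_0$ generate the cyclic group
$X/Q$, of order $m$, and define $|\nu|\in\Z/m\Z$ by $\nu\equiv|\nu|\nu_0$. The
element $t=\omega_0(\cdot,\nu_0)\in T$ satisfies $t^m=1$, and $t^{\alpha_i}$ is
independent of $i$. The bicharacter $b_0(\mu,\nu)=(t^\mu)^{|\nu|}$ has
antisymmetrization $\omega_0$. From the definitions,
$J_{\tau,bb_0}=J_{\tau,b}b_0$, and this twist commutes with $t\ot t$. Replacing
$x(\lambda)$ by $x(\lambda)t^{|\lambda|}$ multiplies $\bx(\lambda)$ on the right
by $b_0(t\ot t)^{|\lambda|}$. So it turns a transformation from $J_{\tau,b}$
into one from $J_{\tau,bb_0}$.
\end{proof}

\subsection{The untwisted realizations and their bigrading}

\begin{thm}\label{main}
Let $\g$ be simple, let $q$ not be a root of unity, and let $\cA^{\cJ}$ be the
exchange dynamical quantum group, for any lattice $X$ and any $\Lambda$
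satisfying \eqref{gen}.

{\bf a.} If $\g$ is not of type $A$, then $\cA^{\cJ}$ has no untwisted
realization over any Hopf algebra.

{\bf b.} If $\g$ is of type $A$, then $\cA^{\cJ}$ has an untwisted realization
over a Hopf algebra $\cH$ if and only if $\cH$ is isomorphic to a
Cremmer-Gervais quantum group.

{\bf c.} It has an untwisted realization over the standard quantum group $\cA$
if and only if $\g=\mathfrak{sl}(2)$.
\end{thm}

\begin{proof}
Parts {\bf a} and {\bf b} follow from Theorem \ref{real} and Propositions
\ref{nogo} and \ref{exist}. By Theorem \ref{BD} the character group of a
Cremmer-Gervais quantum group has dimension $1$, whereas that of $\cA$ has
dimension $r$. This gives {\bf c}.
\end{proof}

For $\mathrm{SL}(2;\C)$ the bigrading of the untwisted realization is the
eigenspace decomposition for a twisted primitive element \cite[\S 4.3]{S}. For
$\g=\mathfrak{sl}(n)$ this role is played by the entries
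$\cY_{ij}(\lambda)\in\cU$ of \eqref{refl}, with the first leg taken in the
vector representation. They can be written down without knowing $x$ on other
modules. Indeed, in the polynomial model above, $\cK(\lambda)$ is a constant
multiple of the companion matrix of $\prod_i(u-z_i)$.

\begin{prop}
Let $\g=\mathfrak{sl}(n)$ and let $\phi_x$ be an untwisted realization of
$\cA^{\cJ}$ over $\cH=\cA_J$. For fixed $\lambda$ the elements
$\cY_{ij}(\lambda)$ commute. If $q^{2n(\Lambda,\alpha)}\notin q^{2\Z}$ for all
roots $\alpha$, then $\cH_{\alpha\beta}$ consists of the $a\in\cH_K$ with
\[
\cY_{ij}(\mu)\cdot a=\cK_{ij}(\mu+\beta)\,a,\qquad
a\cdot\cY_{ij}(\lambda)=\cK_{ij}(\lambda+\alpha)\,a,\qquad 1\le i,j\le n.
\]
\end{prop}

\begin{proof}
By \eqref{refl}, $\cY_{ij}(\lambda)=\sum_\nu\cK_{ij}(\lambda+\nu)P_\nu(\lambda)$,
and the $P_\nu(\lambda)$ are orthogonal idempotents. The eigenvalues of
$\cK(\lambda)$ on $\C^n$ are a fixed multiple of $z_1,\ldots,z_n$. Under the
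condition on $\Lambda$, the matrices $\cK(\lambda+\nu)$ ($\nu\in X$) therefore
have pairwise different spectra. So the displayed equations define
$P_\beta(\mu)\cdot\cH_K\cdot P_\alpha(\lambda)$, which is
$\phi_x^{-1}(\cA_K[\alpha,\beta])$.
\end{proof}

\end{document}
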